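\documentclass[reqno, 10pt]{amsart}
\usepackage[hmarginratio={1:1}, vmarginratio={1:1}, textheight=600pt, textwidth=400pt, heightrounded]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Class functions and the representation ring global functor]{Class functions and rational extensions of the representation ring global functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global functors, representation ring, class functions, equivariant $K$-theory}
\subjclass[2020]{19A22, 20C15, 55P91}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\RU}{\mathbf{RU}}
\newcommand{\RUrat}{\mathbf{RU}_{\bbQ}}
\newcommand{\GF}{\mathcal{GF}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
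\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Wimmer's computation of the groups $\Ext^\ast_{\GF}(F,\RUrat)$ of global functors on finite groups. On representable functors the computation reduces to the fact that one linear form on the cyclotomic numbers identifies rationalized characters with rational class functions, and such a form is obtained by orthogonalizing roots of unity. We also observe that $\RUrat$ is injective, so that the $\Ext$-groups vanish in all positive degrees.
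\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many invariants of finite groups can be restricted along arbitrary homomorphisms and induced up from subgroups. This structure is axiomatized by the notion of a \emph{global functor}, or inflation functor, which is used both in representation theory \cite{webb}, \cite{bouc} and in equivariant topology \cite{schwede}. The complex representation rings form a basic example $\RU$. Throughout, global functors are defined on finite groups.

This note deals with the homological algebra of the rationalization $\RUrat$. Interest in it comes from the Chern character, which decomposes the rational equivariant $K$-theory of any single finite group into ordinary cohomology theories.

\begin{Question}
Can these decompositions be chosen coherently for all finite groups?
\end{Question}

The obstructions are $\Ext$-groups in the category $\GF_\bbQ$ of rational global functors, which is far from semisimple. Wimmer \cite{wimmer} answered the question affirmatively by means of the theorem below. Let $C_n$ be cyclic of order $n$. For a global functor $F$, write $F(C_n)^\vee_{\tr}$ for the space of additive maps $F(C_n)\to\bbQ$ that annihilate every transfer from a proper subgroup. Inflation turns these spaces into an inverse system over the positive integers, ordered by divisibility.

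\begin{Theorem}[{\cite[Thm 1.2]{wimmer}}]\label{thm:main}
The explicit linear forms $\phi_n:\RUrat(C_n)\to\bbQ$ of \eqref{eq:phi} define an isomorphism
\[
\Phi_F:\Hom_{\GF_\bbQ}(F,\RUrat)\lra{\varprojlim}_{n\in(\bbN,\mid)}F(C_n)^\vee_{\tr},\qquad f\mapsto(\phi_n\circ f_{C_n})_n,
\]
natural in the rational global functor $F$. For every $k\geq0$ it induces a natural isomorphism
\[
\Ext^k_{\GF_\bbQ}(F,\RUrat)\cong{\varprojlim}^k_{n\in(\bbN,\mid)}F(C_n)^\vee_{\tr}.
\]
The same holds in the category $\GF$ of all global functors.
\end{Theorem}

The proof in \cite{wimmer}, the only earlier one that we know of, starts from Schwede's equivalence between $\GF_\bbQ$ and a category of diagrams indexed by surjective homomorphisms \cite[Thm 4.5.35]{schwede}. It passes to cyclic groups by Artin's induction theorem and a Kan extension, and identifies the resulting diagram in terms of cyclotomic fields. It then constructs compatible normal bases for each prime and glues them together.

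We avoid all of these steps by testing $\Phi_F$ on the functor represented by a group $G$. There it is just the map
\[
\RUrat(G)\lra\{\text{class functions }G\to\bbQ\},\qquad V\mapsto\lambda\circ\chi_V,
\]
where $\lambda$ is a fixed rational linear form on the cyclotomic numbers. Source and target have the same dimension, and the map is injective as soon as $\ker\lambda$ contains no non-zero Galois-stable subspace. A form with this property is given by a single formula that does not involve prime factorization. The remaining inputs are the standard relations between transfers and restrictions, elementary character theory and finite Galois theory.

\begin{Remark}
Several ingredients have earlier sources. The insight that compatible normal bases govern the problem is Wimmer's. So is the final step, in which a projective resolution is dualized to an injective resolution of inverse systems; we apply it directly to global functors. The existence of $\lambda$ is equivalent to the cyclotomic case of Lenstra's normal basis theorem for infinite extensions \cite{lenstra}. We prove it directly, by a filtration in the spirit of Leopoldt's decomposition of abelian fields by conductors \cite{leopoldt}. A rescaled version of our formula gives precisely the isomorphism preferred in \cite{wimmer}, see Remark \ref{rem:comparison}.
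\end{Remark}

It is shown in \cite[Cor.\ 1.4]{wimmer} that the above $\Ext$-groups are zero for $k\geq2$, and for $k=1$ if $F=\RUrat$. The inverse system is the dual of a direct system, and this gives more:

\begin{Corollary}\label{cor:injective}
The global functor $\RUrat$ is injective, both in $\GF$ and in $\GF_\bbQ$. Thus $\Ext^k(F,\RUrat)=0$ for every $F$ and every $k\geq1$.
\end{Corollary}

We have not seen this stated before. Injective objects and exact colimits for the diagrams mentioned above are studied in \cite{polstrickland}, and colimits over the finite quotients of a profinite group, such as the one we use, appear in \cite{bbpsw}. The topological application now needs no obstruction theory:

\begin{Theorem}[{\cite[Thm 1.6]{wimmer}}]\label{thm:splitting}
In the global stable homotopy category for finite groups there is a canonical equivalence
\[
\KU_\bbQ\simeq\bigvee_{n\in\bbZ}\Sigma^{2n}H(\RUrat).
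\]
\end{Theorem}

\subsection*{Organization}
Section \ref{sec:gf} sets up the inverse system and computes it for representable functors. Section \ref{sec:characters} constructs the form $\lambda$. The two are combined in Section \ref{sec:ext}, where the three results above are proved.

\section{Global functors and inverse systems}\label{sec:gf}

For finite groups $G$ and $K$, let $\bbA(G,K)$ be the Grothendieck group of finite $(K,G)$-bisets on which $G$ acts freely. With the balanced product as composition, these are the morphism groups of the Burnside category $\bbA$. A \emph{global functor} is an additive functor from $\bbA$ to abelian groups, and it is \emph{rational} if its values are $\bbQ$-vector spaces.

A homomorphism $\alpha:K\to G$ gives a restriction $\alpha^\ast\in\bbA(G,K)$, written $\res^G_K$ when $\alpha$ is an inclusion. A subgroup $H\leq G$ gives a transfer $\tr_H^G\in\bbA(H,G)$. On $\RU$ these act by restriction and induction of representations. Restrictions are functorial, transfers are transitive, and we use three further standard facts \cite[Ch.\ 1--2]{bouc}, \cite[4.2]{schwede}.
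\begin{itemize}
\item[(a)] The group $\bbA(G,K)$ has a basis consisting of the elements $\tr_L^K\circ\,\alpha^\ast$, one for each $(K\times G)$-conjugacy class of pairs $(L\leq K,\ \alpha:L\to G)$. These are the classes of the transitive bisets.
\item[(b)] If $p:K\to G$ is surjective, $H\leq G$ and $L=p^{-1}(H)$, then $p^\ast\tr_H^G=\tr_L^K(p|_L)^\ast$.
\item[(c)] For subgroups $H,L$ of an abelian group $A$, the double coset formula reads
\[
\res^A_H\tr_L^A=[A:HL]\cdot\tr^H_{H\cap L}\res^L_{H\cap L}.
\]
\end{itemize}

Fix a generator $t_n$ of $C_n$. For $n\mid m$, let $p_{m,n}:C_m\to C_n$ send $t_m$ to $t_n$.

\begin{Definition}
For a global functor $F$ we put
\[
T_nF=\bbQ\otimes\Bigl(F(C_n)\Big/\sum_{H<C_n}\tr_H^{C_n}F(H)\Bigr),
\]
the sum running over proper subgroups. By (b), the maps $p_{m,n}^\ast$ make these spaces a direct system over $(\bbN,\mid)$. The dual inverse system is denoted by $F^\vee$; its $n$-th term is $F(C_n)^\vee_{\tr}$.
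\end{Definition}

\begin{Lemma}\label{lem:exact}
Each functor $T_n$ is exact and preserves direct sums. Hence $F\mapsto F^\vee$ is exact and takes direct sums to products.
\end{Lemma}

\begin{proof}
We use the usual idempotents coming from the Burnside ring. For $H\leq C_n$ consider the natural endomorphism
\[
e_H=[C_n:H]^{-1}\tr_H^{C_n}\res^{C_n}_H
\]
of $\bbQ\otimes F(C_n)$. By (c) we have $e_He_L=e_{H\cap L}$ and $e_H\tr_H^{C_n}=\tr_H^{C_n}$. So the $e_H$ are commuting idempotents, and $e_H$ has the same image as $\tr_H^{C_n}$. The idempotent $\prod_{H<C_n}(1-e_H)$ therefore exhibits $T_nF$ as a natural direct summand of $\bbQ\otimes F(C_n)$, which is exact in $F$ and preserves sums.
\end{proof}

Let $P_G=\bbA(G,-)$ be the functor represented by $G$, and let $\Cl(G)$ be the space of class functions $G\to\bbQ$. If $g\in G$ satisfies $g^n=1$, let $\alpha_{n,g}:C_n\to G$ be the homomorphism with $t_n\mapsto g$.

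\begin{Lemma}\label{lem:representable}
The inverse system $P_G^\vee$ is injective, and there is an isomorphism
\[
\varprojlim P_G^\vee\cong\Cl(G),\qquad(\psi_n)_n\mapsto\bigl(g\mapsto\psi_n(\alpha_{n,g}^\ast)\bigr),
\]
where $n$ is any multiple of the order of $g$.
\end{Lemma}

\begin{proof}
In the basis (a) of $\bbA(G,C_n)$, the elements with $L\neq C_n$ span exactly the sum of the proper transfers. So $T_nP_G$ has a basis given by the $\alpha_{n,g}^\ast$, where $g$ runs through the conjugacy classes with $g^n=1$. Moreover $p_{m,n}^\ast\alpha_{n,g}^\ast=\alpha_{m,g}^\ast$. Thus $P_G^\vee$ is the system of class functions on the subsets $\{g\in G\mid g^n=1\}$, with restriction of functions as structure maps. Its limit is $\Cl(G)$.

This system is a product with one factor for each conjugacy class. A class of elements of order $d$ contributes the system $E_d$ that is constantly $\bbQ$ on the multiples of $d$ and zero elsewhere. For any inverse system $X$ we have $\Hom(X,E_d)=\Hom(X_d,\bbQ)$, so $E_d$ is injective.
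\end{proof}

\section{Characters and rational class functions}\label{sec:characters}

Put $\zeta_n=e^{2\pi i/n}$ and $\bbK_n=\bbQ(\zeta_n)$. Let $\bbK$ be the union of these fields and $\Gamma=\Gal(\bbK/\bbQ)$. For $x,y\in\bbK$ we define $\langle x,y\rangle\in\bbQ$ to be the arithmetic mean of the Galois conjugates of $x\bar y$. Since $\Gamma$ is abelian and contains complex conjugation, this is a $\Gamma$-invariant symmetric bilinear form. It is positive definite, because $\langle x,x\rangle$ is the mean of the numbers $|\sigma x|^2$.

By invariance, the orthogonal projection $\pi_n:\bbK\to\bbK_n$ sends $x$ to the mean of its conjugates over $\bbK_n$. In particular, $\pi_n$ preserves every $\Gamma$-stable $\bbQ$-subspace.

\begin{Definition}\label{def:lambda}
Let $\theta_n$ be the component of $\zeta_n$ orthogonal to the subspace $\bbK_1+\dots+\bbK_{n-1}$. (Thus $\theta_1=1$; some $\theta_n$ are zero.) We define a $\bbQ$-linear form
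\[
\lambda:\bbK\lra\bbQ,\qquad\lambda(x)=\sum_{m\geq1}\langle x,\theta_m\rangle.
\]
For $x\in\bbK_n$ the terms with $m>n$ vanish, so the sum is finite.
\end{Definition}

\begin{Lemma}\label{lem:lambda}
If $W\subset\bbK$ is a non-zero $\Gamma$-stable $\bbQ$-subspace, then $\lambda(W)\neq0$.
\end{Lemma}

\begin{proof}
Let $n$ be minimal such that $W$ is not orthogonal to $\bbK_n$. Then $\pi_nW=W\cap\bbK_n$ contains an element $y\neq0$. The $n$-th roots of unity span $\bbK_n$, so $y$ pairs non-trivially with one of them, and that root is primitive by the minimality of $n$. After replacing $y$ by a conjugate we may assume $\langle y,\zeta_n\rangle\neq0$.

The elements $\theta_1,\dots,\theta_{n-1}$ and $\zeta_n-\theta_n$ lie in $\bbK_1+\dots+\bbK_{n-1}$ and are therefore orthogonal to $y$. So are the $\theta_m$ with $m>n$, since $y\in\bbK_n$. Hence $\lambda(y)=\langle y,\zeta_n\rangle\neq0$.
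\end{proof}

Every $V\in\RUrat(G)$ has a character $\chi_V:G\to\bbK$. Recall that the irreducible characters are linearly independent and that their number is the number of conjugacy classes \cite[Ch.\ 2]{serre}.

\begin{Proposition}\label{prop:classfunctions}
For every finite group $G$, the map
\[
\RUrat(G)\lra\Cl(G),\qquad V\mapsto\lambda\circ\chi_V
\]
is an isomorphism.
\end{Proposition}

\begin{proof}
The dimensions agree, so it suffices to prove injectivity. If $\sigma\in\Gamma$ raises the $|G|$-th roots of unity to the $a$-th power, then $\sigma(\chi_V(g))=\chi_V(g^a)$, as one sees from the eigenvalues of $g$. The values of $\chi_V$ thus span a $\Gamma$-stable subspace of $\bbK$. If $\lambda\circ\chi_V=0$, this subspace is zero by Lemma \ref{lem:lambda}, and so $V=0$.
\end{proof}

\section{Morphisms into \texorpdfstring{$\RUrat$}{RUQ} and \texorpdfstring{$\Ext$}{Ext}-groups}\label{sec:ext}

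The linear forms in Theorem \ref{thm:main} are
\begin{equation}\label{eq:phi}
\phi_n:\RUrat(C_n)\lra\bbQ,\qquad\phi_n(V)=\lambda(\chi_V(t_n)).
\end{equation}
A character induced from a proper subgroup of $C_n$ vanishes at $t_n$, and we have $\phi_m\circ p_{m,n}^\ast=\phi_n$. So $(\phi_n)_n$ is an element of $\varprojlim\RUrat^\vee$. Pulling it back along morphisms defines the natural map $\Phi_F:\Hom(F,\RUrat)\to\varprojlim F^\vee$ for all global functors $F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $F=P_G$. By the Yoneda lemma, morphisms $f:P_G\to\RUrat$ correspond to elements $V\in\RUrat(G)$, with $f(\alpha^\ast)=\alpha^\ast V$. Under Lemma \ref{lem:representable}, $\Phi_F(f)$ is the class function
\[
g\mapsto\phi_n(\alpha_{n,g}^\ast V)=\lambda(\chi_V(g)).
\]
So $\Phi_F$ is bijective by Proposition \ref{prop:classfunctions}. Both sides take sums to products, hence $\Phi_F$ is also bijective for any direct sum of representable functors.

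For general $F$, choose a resolution $P_\bullet\to F$ by such sums; they are projective in $\GF$. By Lemmas \ref{lem:exact} and \ref{lem:representable}, $F^\vee\to P_\bullet^\vee$ is an injective resolution. We have just seen that
\[
\Phi:\Hom(P_\bullet,\RUrat)\lra\varprojlim P_\bullet^\vee
\]
is an isomorphism of cochain complexes. On cohomology it gives
\[
\Ext^k_{\GF}(F,\RUrat)\cong{\varprojlim}^kF^\vee,
\]
and for $k=0$ this is $\Phi_F$. The comparison theorem for projective resolutions shows that these isomorphisms are natural and independent of $P_\bullet$.

If $F$ is rational, then $\bbQ\otimes P_\bullet$ is a projective resolution of $F$ in $\GF_\bbQ$ with the same morphisms to $\RUrat$. So the same complex computes $\Ext^k_{\GF_\bbQ}(F,\RUrat)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:injective}]
The theorem provides a natural isomorphism
\[
\Hom(F,\RUrat)\cong\Hom_\bbQ\bigl({\varinjlim}_{n}T_nF,\bbQ\bigr).
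\]
The right-hand side is exact in $F$, by Lemma \ref{lem:exact} and because $(\bbN,\mid)$ is directed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
For finite groups, the rational global stable homotopy category is equivalent to the derived category $\mathcal D(\GF_\bbQ)$, with homotopy global functors corresponding to homology \cite[Thm 4.5.29]{schwede}. The spectrum $\KU_\bbQ$ corresponds to a complex $X$ whose homology is $\RUrat$ in even degrees and zero in odd degrees \cite[6.4]{schwede}. For injective $I$, morphisms $X\to\Sigma^kI$ in the derived category are the same as morphisms $H_kX\to I$. So there is a unique morphism
\[
X\lra\prod_{n\in\bbZ}\Sigma^{2n}\RUrat=\bigoplus_{n\in\bbZ}\Sigma^{2n}\RUrat
\]
inducing the given identifications on homology, and it is an isomorphism.
\end{proof}

We close with a comparison of normalizations, which is not needed for any of the proofs above.

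\begin{Remark}\label{rem:comparison}
Lemma \ref{lem:lambda}, and with it Theorem \ref{thm:main}, holds with the same proof if $\zeta_n$ is replaced in Definition \ref{def:lambda} by any non-zero rational multiple $\xi_n$ of a primitive $n$-th root of unity. We check that the choice
\[
\xi_1=1,\qquad\xi_{p^k}=-(p-1)p^{k-2}\zeta_{p^k}\quad(k\geq1),\qquad\xi_{nm}=\xi_n\xi_m\quad(n,m\text{ coprime})
\]
yields the forms $\phi_n$ of \cite{wimmer}.

Since $\pi_d\pi_n=\pi_{\gcd(d,n)}$, we have $\theta_n=\prod_{p\mid n}(1-\pi_{n/p})\xi_n$, and $\theta_n$ is orthogonal to $\bbK_m$ unless $n\mid m$. For coprime $n$ and $m$, the isomorphism $\bbK_n\otimes\bbK_m\cong\bbK_{nm}$ respects the inner products and the projections. Hence $\theta_{nm}=\theta_n\theta_m$, and $\lambda(xy)=\lambda(x)\lambda(y)$ for $x\in\bbK_n$ and $y\in\bbK_m$.

At a prime $p$ we find $\theta_p=\xi_p-1/p$, and $\theta_{p^j}=\xi_{p^j}$ for $j\geq2$. The mean of the conjugates of a root of unity of order $p^j$ is $1$, $-1/(p-1)$ or $0$, according as $j=0$, $j=1$ or $j\geq2$. Let $a$ be prime to $p$, and put $\delta_j=1$ if $a\equiv1\bmod p^j$ and $\delta_j=0$ otherwise. Then
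\[
\lambda(\zeta_p^a)=-\delta_1,\qquad\lambda(\zeta_{p^j}^a)=p^{j-2}\delta_{j-1}-p^{j-1}\delta_j\quad(j\geq2).
\]
Now set $x_1=1$ and $x_{p^k}=-p^{1-k}(\zeta_p+\zeta_{p^2}+\dots+\zeta_{p^k})$, and extend multiplicatively to elements $x_n\in\bbK_n$. Summing the last display over $j$ shows that, for $\sigma\in\Gal(\bbK_n/\bbQ)$, the number $\lambda(\sigma x_n)$ is $1$ if $\sigma$ is the identity and $0$ otherwise. So the $\sigma x_n$ form a normal basis, and $\phi_n(V)$ is the coefficient of $x_n$ in $\chi_V(t_n)$. These are the bases constructed in the proof of \cite[Prop.\ 3.4]{wimmer}, and this coefficient is the universal form used there.
\end{Remark}

\end{document}
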